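\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The twisted mean square of Dirichlet $L$-functions]{A short proof of the twisted mean square formula for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's asymptotic formula for the mean square of a Dirichlet $L$-function times a Dirichlet polynomial of length $T^\theta$. It covers $\theta<17/33$ for arbitrary coefficients and $\theta<4/7$ for coefficients of mollifier type, uniformly for $\log q=o(\log T)$. One identity of Atkinson type yields both main terms and expresses the remainder through Kloosterman fractions. Wu's separability hypothesis turns out to be unnecessary.
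\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\chi$ is a primitive character modulo $q\ge1$, $\chi_0$ is the principal character modulo $q$, and $L(s,\chi)=\sum_{n\ge1}\chi(n)n^{-s}$ for $\Re s>1$. The subject of this paper is the mean value
\begin{equation}
I(\chi)=\int_T^{2T}\big|L(\tfrac12+it,\chi)\big|^2\,\big|B(\tfrac12+it,\chi)\big|^2\,dt,
\end{equation}
in which
\begin{equation}
B(s,\chi)=\sum_{n\le y}\frac{\chi(n)a(n)}{n^s},\qquad a(n)\ll_\epsilon n^\epsilon,\qquad y=T^\theta.
\end{equation}
Levinson's method for critical zeros needs a version with derivatives. Given a polynomial $Q$ and a real number $R$, put $\LL=\log(qT/2\pi)$, $L_Q(s,\chi)=Q(-\LL^{-1}\frac{d}{ds})L(s,\chi)$ and
\begin{equation}
I_R(Q,\chi)=\int_T^{2T}\big|L_Q(\tfrac12-R/\LL+it,\chi)\big|^2\,\big|B(\tfrac12+it,\chi)\big|^2\,dt.
\end{equation}
The method gives better results as $\theta$ grows, and the difficulty in evaluating these integrals begins at $\theta=\frac12$.

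The case $q=1$ was studied first. In 1985 Balasubramanian, Conrey and Heath-Brown \cite{BCH} evaluated $I(1)$ for $\theta<\frac12$, and for $\theta<\frac9{17}$ when $a(n)$ is $\mu(n)$ times a smooth function. In 1989 Conrey \cite{Con} reached $\theta<\frac47$ for such mollifiers, using an estimate of Deshouillers and Iwaniec \cite{DI}. Conrey's argument starts from the functional equation and arrives at Kloosterman fractions through the Estermann function.

A second route, taken by Young \cite{You}, starts from an approximate functional equation. Bettin, Chandee and Radziwi{\l}{\l} \cite{BCR} combined it with the trilinear estimate of \cite{BC} to treat arbitrary coefficients for $\theta<\frac{17}{33}$. Shifts and further mollifiers were added in \cite{PR,PRZZ}. For $q=1$, new bounds for Kloosterman fractions have recently improved $\frac{17}{33}$ to $\frac{14}{27}$ \cite{DRZ} and to $\frac{207}{389}$ \cite{Pas}.

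For general $\chi$, Bauer \cite{Bau} worked in the range $\theta<\frac12$. Wu \cite{Wu} obtained both exponents $\frac{17}{33}$ and $\frac47$ by carrying the character through Conrey's argument, and he enlarged the class of coefficients allowed in the second range. We give a simpler proof of his theorem \cite[Theorem 1.1]{Wu}, under a weaker hypothesis on the coefficients.

\medskip\noindent
{\bf Definition} [Tameness]. An arithmetical function, which may depend on $T$, is \emph{tame} on an interval if its supremum and its total variation on the integers of that interval are $O_\epsilon(T^\epsilon)$ for every $\epsilon>0$.

\medskip
For shifts $\alpha,\beta$ we always write $z=\alpha+\beta$, and we set
\[
\DD F=Q\Big(-\frac1\LL\frac{\partial}{\partial\alpha}\Big)\,\overline Q\Big(-\frac1\LL\frac{\partial}{\partial\beta}\Big)F(\alpha,\beta)\Big|_{\alpha=\beta=-R/\LL}.
\]

\begin{theorem}\label{thm}
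Suppose that $\log q=o(\log T)$ and that one of the following holds.
\begin{description}
\item[(A)] $\theta<\frac{17}{33}$.
\item[(B)] $\theta<\frac47$ and $a(n)=\mu(n)\big(\FF_0+\FF_1\cdot(\FF_2*\FF_3)\big)(n)$, where $\FF_0,\FF_1$ are tame on $[1,y]$, and $\FF_2,\FF_3$ are $O_\epsilon(T^\epsilon)$ on $[1,y]$ and tame on $(y^{3/4},y]$.
\end{description}
Then there is $\epsilon_\theta>0$, depending only on $\theta$, such that
\begin{multline}\label{main}
I_R(Q,\chi)=T\,\DD\Bigg\{\sum_{h,k\le y}\frac{\chi_0(hk)a(h)\overline{a(k)}(h,k)^{1+z}}{h^{1+\beta}k^{1+\alpha}}\\
\times\bigg(L(1+z,\chi_0)+\frac{2^{1-z}-1}{1-z}\Big(\frac{2\pi hk}{qT(h,k)^2}\Big)^{z}L(1-z,\chi_0)\bigg)\Bigg\}+O(T^{1-\epsilon_\theta}).
\end{multline}
In particular, with $\gamma$ Euler's constant and $c_q=\sum_{p\mid q}(\log p)/(p-1)$,
\begin{multline}\label{main0}
I(\chi)=T\frac{\phi(q)}q\sum_{h,k\le y}\frac{\chi_0(hk)a(h)\overline{a(k)}}{[h,k]}\\
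\times\Big(\log\frac{qT(h,k)^2}{2\pi hk}+2\gamma+2c_q+2\log2-1\Big)+O(T^{1-\epsilon_\theta}).
\end{multline}
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item A function with $\FF(x)\ll x^\epsilon$ and $\FF'(x)\ll1/x$ is tame on $[1,y]$, and a function supported on $[1,y^{3/4}]$ is tame on $(y^{3/4},y]$. So (B) contains both alternatives in Wu's case (B), without his assumption that the $\FF_i$ are separable.
\item We have corrected some misprints. The arXiv statement of \cite{Wu} has $(h,k)^{z}$ and $(2^{1+z}-1)/(1+z)$ in \eqref{main}, has $HK$ and $c_q$ in place of $hk$ and $2c_q$ in \eqref{main0}, and defines $I_R$ with the opposite sign of $R$.
\item As an application of (B), Wu shows that more than $41.72\%$ of the zeros of $L(s,\chi)$ are on the critical line. That deduction \cite[Section 6]{Wu} uses only the statement of the theorem, and we do not repeat it. For fixed $\chi$, a proportion above $\frac23$ has since been obtained by another method \cite{AF}.
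\end{itemize}

The proof is simpler than the earlier ones in two places. The first is the passage to Kloosterman fractions. We expand both $L$-functions where their series converge and apply Hurwitz's formula once. The resulting identity (Lemma \ref{exact}) displays the two main terms, and $\chi$ enters its remainder only through a bounded periodic factor. We need no exact or approximate functional equation for $L(s,\chi)$, no Estermann function and no rotated contours.

This way of expanding a mean square is Atkinson's \cite{Atk}. The closest precedent is Motohashi's note \cite{Mot}, which applies it to the problem of \cite{BCH} for $q=1$ and $\theta<\frac12$; see also \cite{IM}. Katsurada \cite{Kat} treated Atkinson's dissection by Mellin--Barnes integrals. The point here is that, with a Gaussian weight, a single integration by parts estimate provides the analytic continuation, truncates the remainder and separates its variables.

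The second place is case (B). The M\"obius function forces the two variables of $\FF_2*\FF_3$ to be coprime. In \cite{Wu} this produces a square divisor which has to be followed through every estimate. Lemma \ref{sep} removes the condition at a cost of $T^\epsilon$. One use of Vaughan's identity, with a fixed parameter, then handles all the coefficients in (B).

The Gaussian weight and the use of Vaughan's identity with Weil's bound come from \cite{BCH}, the use of \cite{DI} comes from \cite{Con}, and the threshold $y^{3/4}$ comes from \cite{Wu}. Beyond textbook facts, we quote only the three exponential sum bounds that Wu also quotes: those of Weil, Bettin--Chandee and Deshouillers--Iwaniec. No mean value theorem is assumed.

\section{Notation and standard facts}

The letter $\epsilon$ stands for any small positive number, not always the same. We take $T$ large, and we absorb fixed powers of $q$, logarithms and divisor functions into $T^\epsilon$. We write $e(x)=e^{2\pi ix}$, and $n\sim N$ means $N\le n<2N$. In $e(\overline v/k)$ the bar denotes the inverse modulo $k$. Complex powers take their principal values, and $(c)$ is the line $\Re s=c$. The functions $a$ and $\FF_i$ are set equal to zero beyond $y$.

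For $0<x\le1$, the Hurwitz function $\zeta(s,x)=\sum_{n\ge0}(n+x)^{-s}$ has polynomial growth in vertical strips. Its only pole is at $s=1$, with residue $1$, and
\begin{equation}\label{hurwitz}
\zeta(1-s,x)=\Gamma(s)\sum_{j\ne0}\frac{e(jx)}{(2\pi ij)^{s}}\qquad(\Re s>1).
\end{equation}

The character will appear through
\[
G(j,l)=\frac1q\sum_{r\bmod q}\chi(r)\overline\chi(r+l)\,e\Big(\frac{jr}q\Big),\qquad |G(j,l)|\le1.
\]
Since $\chi$ is primitive, $|\sum_r\chi(r)e(br/q)|^2=q\chi_0(b)$. Multiplying by $e(bl/q)$ and summing over $b$ shows that $qG(0,l)$ is the Ramanujan sum $\sum_{\delta\mid(q,l)}\delta\mu(q/\delta)$. Hence
\begin{equation}\label{raman}
\sum_{l\ge1}\frac{G(0,\pm l)}{l^{z}}=q^{-z}\zeta(z)\prod_{p\mid q}(1-p^{z-1})\qquad(\Re z>1).
\end{equation}

Finally, if $\mathcal P\subset[1,X]$ is an arithmetic progression with difference prime to $k$, then
\begin{equation}\label{weil}
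\sum_{v\in\mathcal P,\ (v,k)=1}e\Big(\frac{n\overline v}k\Big)\ll k^\epsilon(n,k)\Big(k^{1/2}+\frac Xk\Big).
\end{equation}
Indeed, in terms of Kloosterman sums the left side is $k^{-1}\sum_{b\bmod k}S(b,n;k)\sum_{v\in\mathcal P}e(-bv/k)$. For $b=0$ use $|S(0,n;k)|\le(n,k)$. For the other $b$ use Weil's bound \cite[Corollary 11.12]{IK}; the moduli of the geometric sums add up to $O(k\log2k)$.

\section{The proposition and the deduction of Theorem \ref{thm}}

Fix $0<\eta<\frac1{10}$ and let $\Delta=T^{1-\eta}$. For $T/2\le\tau\le3T$ put
\[
w(t)=w_\tau(t)=\frac{e^{-(t-\tau)^2/\Delta^2}}{\Delta\sqrt\pi},\qquad s_1=\tfrac12+\alpha+it,\qquad s_2=\tfrac12+\beta-it,
\]
and define
\begin{align*}
g(\alpha,\beta,\tau)&=\int_{-\infty}^\infty w(t)L(s_1,\chi)L(s_2,\overline\chi)\,\big|B(\tfrac12+it,\chi)\big|^2dt,\\
\MM(\alpha,\beta,\tau)&=\sum_{h,k\le y}\frac{\chi_0(hk)a(h)\overline{a(k)}(h,k)^{1+z}}{h^{1+\beta}k^{1+\alpha}}\\
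&\qquad\qquad\times\bigg(L(1+z,\chi_0)+\Big(\frac{2\pi hk}{q\tau(h,k)^2}\Big)^{z}L(1-z,\chi_0)\bigg).
\end{align*}
Both are holomorphic for $|\alpha|,|\beta|<\frac14$, because the poles at $z=0$ cancel.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{thm}, let $\eta$ be small enough in terms of $\theta$. Then, uniformly for $\alpha,\beta\ll1/\LL$ and $T/2\le\tau\le3T$,
\[
g(\alpha,\beta,\tau)=\MM(\alpha,\beta,\tau)+O(T^{-\eta/2})\qquad\text{and}\qquad\MM(\alpha,\beta,\tau)\ll T^\epsilon.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $P(t)$ be the integrand of $I_R(Q,\chi)$, so that $0\le P(t)\ll(T+|t|)^{O(1)}$. Cauchy's formula on circles of radius $1/\LL$ gives
\[
\int w_\tau(t)P(t)\,dt=\DD g=\DD\MM+O(T^{-\eta/2}),\qquad\DD\MM\ll T^\epsilon.
\]
Let $W_\pm(t)$ be the integral of $w_\tau(t)$ over $T\mp\Delta\LL\le\tau\le2T\pm\Delta\LL$. Then $0\le W_\pm\le1$. On $[T,2T]$ we have $W_+=1+O(e^{-\LL^2})$, and at distance $x>0$ from this interval we have $W_-\ll e^{-\LL^2-x^2/\Delta^2}$. Therefore
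\[
\int W_-P\,dt-O(1)\le I_R(Q,\chi)\le\int W_+P\,dt+O(1).
\]
Both bounds equal $\int_T^{2T}\DD\MM\,d\tau+O(T^{1-\eta/2})$, and integrating $\tau^{-z}$ gives \eqref{main}. For \eqref{main0}, take $Q=1$ and $R=0$, and use $L(1+z,\chi_0)=\frac{\phi(q)}q\big(z^{-1}+\gamma+c_q+O_q(|z|)\big)$ as $z\to0$.
\end{proof}

\section{The main term of the proposition}

A star on a sum means that $h,k,q$ are pairwise coprime. Opening $|B|^2$ and extracting the greatest common divisor, we have
\begin{equation}\label{open}
g(\alpha,\beta,\tau)=\sum_{d\le y}\frac{\chi_0(d)}d\sumstar_{h,k}a(dh)\overline{a(dk)}\,h^\alpha k^\beta J(h,k),
\end{equation}
where
\[
J(h,k)=\chi(h)\overline\chi(k)\int_{-\infty}^\infty w(t)L(s_1,\chi)L(s_2,\overline\chi)h^{-s_1}k^{-s_2}\,dt.
\]
We evaluate $J$ in terms of the function
\[
f(x)=\int_{-\infty}^\infty w(t)x^{-s_2}dt=x^{-1/2-\beta+i\tau}\exp\big(-\tfrac14\Delta^2\log^2x\big)\qquad(x>0),
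\]
extended smoothly by zero to $x\le0$, and the Mellin transforms
\[
\Phi_\pm(s)=\int_0^\infty f(1\pm x)x^{s-1}dx\qquad(\Re s>0).
\]

\begin{lemma}\label{mellin}
The functions $\Phi_\pm$ continue meromorphically to $\mathbb C$. For bounded $\beta$, $0<\Re s\ll1$ and each fixed integer $m\ge1$,
\[
\Phi_\pm(s)\ll\Delta^{-\Re s}\big(T^\eta/|s|\big)^m.
\]
\end{lemma}

\begin{proof}
For $x>0$, differentiation gives $f^{(m)}(x)\ll T^mx^{-m-1/2-\Re\beta}\exp(-\frac18\Delta^2\log^2x)$. Hence $f^{(m)}(1+x)\ll_A T^m(1+\Delta|x|)^{-A}$ for all real $x$ and every $A$. Both claims now follow from
\[
\Phi_\pm(s)=\frac{(\mp1)^m}{s(s+1)\cdots(s+m-1)}\int_0^\infty f^{(m)}(1\pm x)x^{s+m-1}dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{exact}
Let $h,k,q$ be pairwise coprime with $h,k\le T$, and let $|\alpha|,|\beta|<\frac14$, $z\ne0$. Then
\begin{equation}\label{identity}
J(h,k)=\frac{L(1+z,\chi_0)}{(hk)^{1+z}}+\frac{\Phi_+(z)+\Phi_-(z)}{hkq^{z}}\,\zeta(z)\prod_{p\mid q}(1-p^{z-1})+E(h,k)+O(T^{-10}),
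\end{equation}
where
\begin{equation}\label{defE}
E(h,k)=\frac1{hk}\sum_{j,l\ne0}G(j\overline{hk},l)\,e\Big(-\frac{jl\,\overline{qh}}k\Big)\frac1{2\pi i}\int_{(2)}\frac{\Gamma(s)\Phi_{\pm}(s+z)(qhk)^s}{(2\pi ij)^s\,|l|^{s+z}}\,ds.
\end{equation}
Here $\pm$ is the sign of $l$, and $\overline{hk}$ is taken modulo $q$. The $O$-term is absent if $q>1$.
\end{lemma}

\begin{proof}
Suppose first that $\Re\alpha,\Re\beta>1$. Expanding the $L$-functions and using $s_1+s_2=1+z$, we obtain the absolutely convergent series
\[
J(h,k)=\sum_{\substack{u,v\ge1\\ h\mid u,\ k\mid v}}\chi(u)\overline\chi(v)\,u^{-1-z}f(v/u).
\]
As $f(1)=1$, the terms $u=v$ give the first term of \eqref{identity}.

Now fix $l=v-u\ne0$ and the class $r$ of $u$ modulo $q$. The conditions $h\mid u$, $k\mid u+l$ and $u\equiv r\pmod q$ define one class $u_0$ modulo $qhk$, with $1\le u_0\le qhk$ and
\begin{equation}\label{crt}
\frac{u_0}{qhk}\equiv\frac{r\,\overline{hk}}q-\frac{l\,\overline{qh}}k\pmod1.
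\end{equation}
The support of $f$ takes care of the condition $v\ge1$. By Mellin inversion,
\[
\sum_{\substack{u\ge1\\u\equiv u_0\,(qhk)}}\frac{f(1+l/u)}{u^{1+z}}=\frac1{2\pi i}\int_{(-1)}\frac{\Phi_\pm(s+z)}{|l|^{s+z}}(qhk)^{s-1}\zeta\Big(1-s,\frac{u_0}{qhk}\Big)ds.
\]
Move the line to $(2)$, as Lemma \ref{mellin} allows. The pole at $s=0$ contributes $\Phi_\pm(z)|l|^{-z}/(qhk)$. Multiply by $\chi(r)\overline\chi(r+l)$ and sum over $r$ and $l$. By \eqref{raman}, the poles give the second term of \eqref{identity}. By \eqref{hurwitz} and \eqref{crt}, the integrals on $(2)$ give $E(h,k)$.

By Stirling's formula and Lemma \ref{mellin}, the series \eqref{defE} converges locally uniformly in $(\alpha,\beta)$ for $\Re z>-1$. If $q>1$, then $J$ is entire in $(\alpha,\beta)$, and the lemma follows by analytic continuation.

If $q=1$, the integrand of $J$ has poles at $t=i(\alpha-\frac12)$ and $t=i(\frac12-\beta)$. Decrease $\Re\alpha$ and $\Re\beta$ with $\Im z\ne0$, so that the poles stay apart. Each crosses the real axis once. The continuation therefore differs from the integral along the real axis by the residue terms
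\[
2\pi\zeta(z)\Big(\frac{w(i\alpha-i/2)}{hk^{z}}+\frac{w(i/2-i\beta)}{h^zk}\Big).
\]
These are $O(T^{-10})$, since $w(t)\ll\exp(-T^{2\eta}/5)$ for complex $|t|\le1$.
\end{proof}

We turn to the proposition. By the maximum principle it is enough to treat $|\alpha|=C/\LL$ and $|\beta|=2C/\LL$ with $C$ fixed. So from now on $|z|\asymp1/\LL$. Then $L(1\pm z,\chi_0)\ll T^\epsilon$, and $\MM\ll T^\epsilon$ because $\sum_{h,k\le y}[h,k]^{-1}\ll\log^3T$.

Euler's beta integral gives
\[
\Phi_+(z)+\Phi_-(z)=\int_0^\infty f(x)|x-1|^{z-1}dx=\Gamma(z)\int w(t)\Big(\frac{\Gamma(s_1-z)}{\Gamma(s_1)}+\frac{\Gamma(s_2-z)}{\Gamma(s_2)}\Big)dt
\]
for $\Re z>0$, and the two outer expressions remain equal by continuation. The range $|t-\tau|>\Delta\LL$ is negligible. In the remaining range, Stirling's formula shows that the bracket is
\[
(it)^{-z}+(-it)^{-z}+O(T^{-1})=2\cos(\pi z/2)\,\tau^{-z}+O(T^{-\eta}).
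\]
Since $2\cos(\pi z/2)\Gamma(z)\zeta(z)=(2\pi)^z\zeta(1-z)$, the second term of \eqref{identity} equals
\[
\frac1{hk}\Big(\frac{2\pi}{q\tau}\Big)^zL(1-z,\chi_0)\big(1+O(T^{-\eta})\big).
\]
Thus the first two terms of \eqref{identity} contribute $\MM(\alpha,\beta,\tau)+O(T^{-\eta+\epsilon})$ to \eqref{open}.

\section{The error terms}

It remains to prove, uniformly for $d\le y$ and $1\le H,K\le y$, that
\begin{equation}\label{Z}
Z=\sumstar_{h\sim H,\ k\sim K}a(dh)\overline{a(dk)}\,h^\alpha k^\beta E(h,k)\ll T^{-\eta+\epsilon}.
\end{equation}
Put
\[
T_1=T^{1-4\eta},\qquad N=HK/T_1,
\]
so that $N\le T$. In any term of \eqref{defE} we may move the line to $(c)$, for any fixed $c>0$. On that line $|\Gamma(s)|e^{\pi|\Im s|/2}\ll|s|^{c-1/2}$. As $q\le T^\eta$, Lemma \ref{mellin} with $m=\lceil c\rceil+2$ gives
\begin{equation}\label{kernel}
(qHK)^c\int_{(c)}(1+|s|)\big|\Gamma(s)\Phi_\pm(s+z)\big|e^{\pi|\Im s|/2}|ds|\ll_c T^{3\eta}(NT^{-\eta})^c.
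\end{equation}

\subsection{Error with large $jl$}
For the terms with $|jl|>N$ take $c=5/\eta$. By \eqref{kernel}, their contribution to $Z$ is
\[
\ll T^{3\eta+\epsilon-5}\sum_{|jl|>N}|l|\Big(\frac N{|jl|}\Big)^3\ll T^{-1}.
\]

\subsection{Error with small $jl$: reduction to a trilinear sum}
We may now assume $N\ge1$. For the terms with $|jl|\le N$ take $c=\eta$, and fix the signs of $j$ and $l$. As a function of the unit $hk$ modulo $q$,
\[
G(j\overline{hk},l)=\sum_{\psi\bmod q}\gamma_\psi(j,l)\psi(h)\psi(k),\qquad|\gamma_\psi(j,l)|\le1.
\]
For fixed $\psi$ and $s$, the coefficient of $e(-jl\,\overline{qh}/k)$ in $Z$ is a product of a function of $h$, a function of $k$ and a function of $(j,l)$. Collect the terms with $|jl|=n$. By \eqref{kernel}, the contribution to $Z$ is $\ll T^{4\eta+\epsilon}\sup|S|/(HK)$, where $S$ runs over sums of the form
\begin{equation}\label{S}
S=\sum_ha(dh)\omega(h)\Psi(h),\qquad\Psi(h)=\psi(h)\sum_{\substack{k\sim K\\(k,qh)=1}}\sum_{n\le N}\kappa_k\nu_n\,e\Big(\pm\frac{n\,\overline{qh}}k\Big).
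\end{equation}
Here $|\kappa_k|,|\nu_n|\le1$, and $\omega(h)=\one_{h\sim H}\,(h/H)^{s+\alpha-1}/(1+|s|)$ has supremum and total variation $O(1)$, uniformly in $s$. Hence \eqref{Z} will follow from
\begin{equation}\label{goal}
S\ll HK\,T^{-5\eta}.
\end{equation}
The estimates below hold for either sign in \eqref{S}, by complex conjugation.

\subsection{Error with small $jl$ for (A)}

\begin{lemma}[Bettin and Chandee {\cite[Theorem 1]{BC}}]\label{lemBC}
For complex sequences $\xi_h,\kappa_k,\nu_n$ supported on $h\sim H$, $k\sim K$, $n\sim N$,
\begin{multline*}
\sum_{(h,k)=1}\sum_n\xi_h\kappa_k\nu_n\,e\Big(\frac{n\overline h}k\Big)\ll\|\xi\|_2\|\kappa\|_2\|\nu\|_2\Big(1+\frac N{HK}\Big)^{1/2}\\
\times\Big((NHK)^{7/20+\epsilon}(H+K)^{1/4}+(NHK)^{3/8+\epsilon}(NH+NK)^{1/8}\Big).
\end{multline*}
\end{lemma}

Split $n$ dyadically in \eqref{S} and apply the lemma with $qh$ in place of $h$. Since $N=HK/T_1$ and $H,K\le y$,
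\[
S\ll T^\epsilon\Big((NHK)^{17/20}y^{1/4}+N(HK)^{7/8}y^{1/8}\Big)\ll T^\epsilon HK\Big(\frac{y^{33/20}}{T_1^{17/20}}+\frac{y^{15/8}}{T_1}\Big).
\]
For $\theta<\frac{17}{33}$, which is less than $\frac8{15}$, this gives \eqref{goal} when $\eta$ is small.

\subsection{Error with small $jl$ for (B)}
Put
\[
\Omega=y^{1/4},\qquad Y=y^{3/4},\qquad\lambda=y^{7/4}/T_1.
\]
As $\theta<\frac47$, we can choose $\eta$ so that $\lambda\le T^{-12\eta}$. It then suffices to show that
\begin{equation}\label{goalB}
S\ll T^\epsilon\lambda^{1/2}HK.
\end{equation}
In case (B) we have $a(dh)=0$ unless $(h,d)=1$. We therefore replace $\psi$ in \eqref{S} by the character that it induces modulo $dq$.

\begin{lemma}[Deshouillers and Iwaniec {\cite[Lemma 1]{DI}}]\label{lemDI}
Let $K,N,U,V\ge1$, let $\varrho$ be a positive integer, and let $|c(n,u)|\le1$. Then
\begin{multline*}
\sum_{k\le K}\sum_{\substack{v\le V\\(k,\varrho v)=1}}\bigg|\sum_{n\le N}\sum_{\substack{u\le U\\(u,k)=1}}c(n,u)\,e\Big(\frac{n\,\overline{\varrho uv}}k\Big)\bigg|\ll(KNUV)^{1/2+\epsilon}\\
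\times\Big\{(KV)^{1/2}+(N+U)^{1/4}\big[KV(N+\varrho U)(K+\varrho U^2)+\varrho NU^2V^2\big]^{1/4}\Big\}.
\end{multline*}
\end{lemma}

This lemma and \eqref{weil} give the two facts about $\Psi$ that we need.

\begin{lemma}\label{types}
{\rm(I)} If $m,u\le y$ and $\mathcal I\subset[1,2H/u]$ is an interval, then
\[
\sum_{v\in\mathcal I,\ (v,m)=1}\Psi(uv)\ll T^\epsilon N\big(K^{3/2}+H/u\big).
\]
{\rm(II)} If $1\le U,V\le Y$, $UV\asymp H$ and $\xi_u,\xi'_v\ll T^\epsilon$, then
\[
\sum_{u\sim U}\sum_{v\sim V}\xi_u\xi'_v\Psi(uv)\ll T^\epsilon\lambda^{1/2}HK.
\]
\end{lemma}

\begin{proof}
(I) Fix $k$, $n$ and the reduced class of $v$ modulo $q$. Detect $(v,dm)=1$ by M\"obius inversion; only divisors of $dm$ prime to $qk$ occur. This leaves $O(T^\epsilon)$ progressions with difference prime to $k$. Apply \eqref{weil} to each, and use $\sum_{n\le N}(n,k)\ll Nk^\epsilon$.

(II) By symmetry assume $U\le V$. Then $U\ll y^{1/2}$ and $N\le Hy/T_1=\lambda H/Y\ll U$. Lemma \ref{lemDI} with $\varrho=q$ bounds the sum by
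\[
T^\epsilon(NHK)^{1/2}\Big\{(KY)^{1/2}+U^{1/4}\big[KH(K+U^2)+UH^2\big]^{1/4}\Big\}\ll T^\epsilon(NHK)^{1/2}y^{7/8},
\]
and $(NHK)^{1/2}y^{7/8}=\lambda^{1/2}HK$.
\end{proof}

From here on, \emph{tame} means tame on $[1,y]$ and zero beyond $y$. Products, dilations $n\mapsto F(bn)$ and restrictions to intervals preserve tameness. The next lemma shows that tame weights and coprimality conditions can be inserted in (II) at no cost.

\begin{lemma}\label{sep}
Let $F$ be tame. For $u,v\le y$, each of the functions $\one_{(u,v)=1}$ and $F(uv)$ can be written as $\int\xi_\vartheta(u)\xi'_\vartheta(v)\,d\rho(\vartheta)$, where $\xi_\vartheta,\xi'_\vartheta\ll T^\epsilon$ uniformly and $\int|d\rho|\ll T^\epsilon$.
\end{lemma}

\begin{proof}
By orthogonality,
\[
\one_{(u,v)=1}=\int_0^1\Big(\sum_{b\mid u}\mu(b)e(b\vartheta)\Big)\Big(\sum_{b'\mid v}e(-b'\vartheta)\Big)d\vartheta.
\]
For the second function, write $F(uv)=\sum_{x\le y}(F(x)-F(x+1))\one_{uv\le x}$ and
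\[
\one_{uv\le x}=\int_0^1e(u\vartheta)\,e(-\lfloor x/v\rfloor\vartheta)\sum_{0\le b\le y}e(b\vartheta)\,d\vartheta.
\]
The last sum has $L^1$ norm $O(\log T)$.
\end{proof}

We now prove \eqref{goalB}. It is enough to treat $a=\mu\cdot\FF_1\cdot(\FF_2*\FF_3)$, since $\mu\FF_0$ has this form with $\FF_2=\one_{n=1}$ and $\FF_3=1$. For $(d,h)=1$,
\[
(\FF_2*\FF_3)(dh)=\sum_{d_2d_3=d}\ \sum_{mr=h}\FF_2(d_2m)\FF_3(d_3r).
\]
So $S$ is $\mu(d)$ times a sum of $O(T^\epsilon)$ expressions
\begin{equation}\label{conv}
\sum_{(m,r)=1}\mu(m)\mu(r)\,f_1(mr)f_2(m)f_3(r)\,\Psi(mr),
\end{equation}
where $f_2(m)=\FF_2(d_2m)$, $f_3(r)=\FF_3(d_3r)$, and $f_1(h)=\FF_1(dh)\omega(h)$ is tame and supported on $h\sim H$.

Consider first the terms with $m,r\le Y$. Split them into dyadic ranges $m\sim U$, $r\sim V$; only those with $UV\asymp H$ contribute. Separate the variables in $\one_{(m,r)=1}$ and in $f_1(mr)$ by Lemma \ref{sep}. Then (II) gives the bound in \eqref{goalB}.

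Since $mr\le y$, in each remaining term exactly one of $m,r$ exceeds $Y$. By symmetry let $r>Y$, so that $m<\Omega$. Replace $f_3$ by its restriction to $r>Y$, which is tame by hypothesis. Let $\mu_\le$ and $\mu_>$ be the restrictions of $\mu$ to $n\le\Omega$ and $n>\Omega$. Expanding $(\mu-\mu_\le)*(\mu-\mu_\le)*1$ gives Vaughan's identity
\[
\mu(r)=\sum_{bv=r}\big(c_1(b)+c_2(b)\mu_>(v)\big)\qquad(r>\Omega),
\]
where $c_1=-\mu_\le*\mu_\le$ is supported on $b\le\Omega^2$, and $c_2=\mu_>*1$ is supported on $b>\Omega$. With $u=mb$, the terms under consideration become
\begin{equation}\label{vaughan}
\sum_{\substack{m<\Omega,\ b\ge1\\(m,b)=1}}\mu(m)f_2(m)\sum_v\big(c_1(b)+c_2(b)\mu_>(v)\big)\,\one_{(m,v)=1}f_3(bv)f_1(uv)\,\Psi(uv).
\end{equation}
Every nonzero term has $u\le Y$. For $c_1$ this holds because $mb\le\Omega^3$, and for $c_2$ because $v>\Omega$ and $uv\le y$.

In the part of \eqref{vaughan} with $v\le Y$, split $u$ and $v$ dyadically as before. Apply Lemma \ref{sep} to $\one_{(m,v)=1}$, $f_3(bv)$ and $f_1(uv)$, and collect the $O(T^\epsilon)$ pairs $m,b$ with a given product $u$. Again (II) gives the bound in \eqref{goalB}.

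In the part with $v>Y$ we have $b<\Omega$, so $c_2(b)=0$. The weight $\one_{v>Y}f_3(bv)f_1(uv)$ is tame in $v$, and it vanishes unless $u<2H/Y$. By partial summation and (I), this part is
\[
\ll T^\epsilon N\sum_{u<2H/Y}\Big(K^{3/2}+\frac Hu\Big)\ll T^\epsilon Ny^{7/4}=T^\epsilon\lambda HK.
\]
This proves \eqref{goalB}. Proposition \ref{prop} follows, and with it Theorem \ref{thm}.\qed

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman, More than two thirds of the zeta zeros are simple and on the critical line, arXiv:2608.13637.

\bibitem{Atk} F. V. Atkinson, The mean-value of the Riemann zeta function, Acta Math., 81 (1949), 353--376.

\bibitem{BCH} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown, Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial, J. Reine Angew. Math., 357 (1985), 161--181.

\bibitem{Bau} P. Bauer, Zeros of Dirichlet $L$-series on the critical line, Acta Arith., 93 (2000), 37--52.

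\bibitem{BC} S. Bettin and V. Chandee, Trilinear forms with Kloosterman fractions, Adv. Math., 328 (2018), 1234--1262.

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi{\l}{\l}, The mean square of the product of the Riemann zeta-function with Dirichlet polynomials, J. Reine Angew. Math., 729 (2017), 51--79.

\bibitem{Con} J. B. Conrey, More than two fifths of the zeros of the Riemann zeta function are on the critical line, J. Reine Angew. Math., 399 (1989), 1--26.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, Power mean-values for Dirichlet's polynomials and the Riemann zeta-function, II, Acta Arith., 43 (1984), 305--312.

\bibitem{DRZ} A. Dong, N. Robles and D. Zeindler, Bilinear forms with Kloosterman fractions and applications, arXiv:2601.00292.

\bibitem{IM} H. Ishikawa and K. Matsumoto, An explicit formula of Atkinson type for the product of the Riemann zeta-function and a Dirichlet polynomial, Cent. Eur. J. Math., 9 (2011), 102--126.

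\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Kat} M. Katsurada, An application of Mellin--Barnes' type integrals to the mean square of $L$-functions, RIMS K\^oky\^uroku, 958 (1996).

\bibitem{Mot} Y. Motohashi, A note on the mean value of the zeta and $L$-functions. V, Proc. Japan Acad. Ser. A, 62 (1986), 399--401.

\bibitem{Pas} A. Pascadi, Sums of Kloosterman fractions and applications, arXiv:2611.34917.

\bibitem{PR} K. Pratt and N. Robles, Perturbed moments and a longer mollifier for critical zeros of $\zeta$, Res. Number Theory, 4 (2018), Art. 9.

\bibitem{PRZZ} K. Pratt, N. Robles, A. Zaharescu and D. Zeindler, More than five-twelfths of the zeros of $\zeta$ are on the critical line, Res. Math. Sci., 7 (2020), Art. 2.

\bibitem{Wu} X. Wu, The twisted mean square and critical zeros of Dirichlet $L$-functions, Math. Z., 293 (2019), 825--865; arXiv:1802.09704.

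\bibitem{You} M. P. Young, A short proof of Levinson's theorem, Arch. Math., 95 (2010), 539--548.

\end{thebibliography}
\end{document}
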